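\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\MA{{\mathcal A}}
\def\MB{{\mathcal B}}
\def\MM{{\mathcal M}}
\def\ML{{\mathcal L}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Markov complexity of monomial curves]{A short proof that the Markov complexity of monomial curves in $\mathbb{A}^4$ is unbounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kosta and Thoma proved that no constant bounds the Markov complexity of all monomial curves in $\mathbb{A}^4$. We give a short proof that uses only the definition of a Markov basis. For $n\geq 3$, the $(n+1)$-st Lawrence lifting of the curve $(n-1,n,n^2-1,n^2)$ has a fiber consisting of two matrices that differ in every row, so this curve has Markov complexity at least $n+1$. The same two matrices settle the case of complete intersections and the case of $\mathbb{A}^m$ for every $m\geq 4$.
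\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Markov bases were introduced by Diaconis and Sturmfels \cite{DS} as sets of moves that connect all contingency tables with given marginals. Algebraically, they are binomial generating sets of toric ideals. When tables are built from many layers of the same shape, one may ask how many layers a single move must be allowed to change. Following work of Aoki and Takemura \cite{AT}, Santos and Sturmfels \cite{SS} showed that for a fixed configuration $\MA$ this number is bounded independently of the number of layers. The best bound is the Markov complexity $m(\MA)$.

For monomial curves in $\mathbb{A}^3$, Charalambous, Thoma and Vladoiu \cite{CTV} found that $m(\MA)$ is always $2$ or $3$. Kosta and Thoma \cite[Theorem 4.1]{KT} showed that no such bound holds in $\mathbb{A}^4$, and deduced the same for complete intersections and for all higher dimensions. They work with the curves $(1,n,n^2-n,n^2-1)$. Their proof rests on a characterization of indispensable elements by semiconformal decompositions \cite{HS,CTV}, on three lemmas about such decompositions of individual rows, and on an analysis of the sign patterns of whole matrices. Later, Onn, Thoma and Vladoiu \cite[Theorem 5.1]{OTV} treated $2\times 4$ matrices by a shorter argument of the same kind. For monomial curves they refer to \cite{KT}.

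The aim of this note is to prove the theorem of Kosta and Thoma directly, in the following explicit form.

\medskip
\noindent\textbf{Theorem~\ref{large}.} \emph{For every $n\geq 3$, the monomial curve $\MA_n=(n-1,n,n^2-1,n^2)$ satisfies $m(\MA_n)\geq n+1$. In particular, the Markov complexity of monomial curves in $\mathbb{A}^4$ is unbounded.}
\medskip

The idea is easily stated in terms of coins. Given $n$ coins of value $n-1$, and $n-1$ coins of each of the values $n$, $n^2-1$ and $n^2$, we must make $n+1$ prescribed payments. The first payment is $n(n-1)$, so it takes either all the coins of value $n-1$ or all the coins of value $n$. In either case, the loss of one denomination leaves a single way to make each of the next $n-1$ payments. The last payment takes whatever remains. Thus there are only two solutions, and passing from one to the other changes every payment.

The resulting move consists, up to sign, of many rows $(1,-1,-1,1)$ and two exceptional rows. This shape is taken from \cite{KT} and also appears in \cite{OTV}. The use of two-element fibers to detect indispensable moves is standard, see \cite{CKT}. Our contribution is the choice of the curve and of the exceptional rows, which makes one row exhaust a column sum. This removes the need for semiconformal decompositions and sign patterns.

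Section~\ref{prelim} recalls the definitions. Section~\ref{family} presents the curves and the two matrices. Section~\ref{main} contains the proof of Theorem~\ref{large}, followed by the corollaries on complete intersections and on curves in $\mathbb{A}^m$.

\section{Preliminaries}
\label{prelim}

Let $\NN=\{0,1,2,\ldots\}$. For an integer matrix $A$, a \emph{fiber} of $A$ is the set of all nonnegative integer vectors with a given image under $A$. A finite set $\MM\subset\ker_{\ZZ}(A)$ is a \emph{Markov basis} of $A$ if any two elements of a fiber are joined by a path inside that fiber whose steps lie in $\pm\MM$. Markov bases exist by \cite[Theorem 3.1]{DS} and the Hilbert basis theorem. The \emph{universal Markov basis} is the union of the inclusion-minimal ones.

A \emph{monomial curve} in $\mathbb{A}^m$ is given by a row $\MA=(a_1,\ldots,a_m)$ of positive integers with greatest common divisor $1$. The \emph{degree} of ${\bf v}\in\ZZ^m$ is $a_1v_1+\cdots+a_mv_m$, and $\ML(\MA)$ is the lattice of vectors of degree zero. Over a field $K$, the toric ideal $I_{\MA}$ is the kernel of the map $K[x_1,\ldots,x_m]\to K[t]$, $x_i\mapsto t^{a_i}$. It is generated by the binomials $x^{{\bf v}^+}-x^{{\bf v}^-}$ with ${\bf v}\in\ML(\MA)$, where ${\bf v}^+$ and ${\bf v}^-$ are the positive and negative parts of ${\bf v}$. The curve is a \emph{complete intersection} if $I_{\MA}$ can be generated by $m-1$ elements.

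The \emph{$r$-th Lawrence lifting} $\MA^{(r)}$ is the matrix of the linear map that sends an $r\times m$ integer matrix to the list of its $r$ row degrees and its $m$ column sums. So a fiber of $\MA^{(r)}$ consists of all $r\times m$ matrices over $\NN$ with prescribed row degrees and column sums. The \emph{type} of an $r\times m$ matrix is its number of nonzero rows. The \emph{Markov complexity} $m(\MA)$ is the largest type that occurs in the universal Markov bases of the liftings $\MA^{(r)}$, $r\geq2$.

\begin{Remark}
\label{two}
Suppose that a fiber of $\MA^{(r)}$ consists of two matrices ${\bf p},{\bf q}$ that differ in every row. A path from ${\bf p}$ to ${\bf q}$ in this fiber must use the step ${\bf q}-{\bf p}$, which has type $r$. Up to sign, this step therefore lies in every Markov basis of $\MA^{(r)}$, and $m(\MA)\geq r$.
\end{Remark}

\section{The family of monomial curves $\MA_n=(n-1,n,n^2-1,n^2)$}
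\label{family}

Fix $n\geq 3$ and consider the $(n+1)\times 4$ matrices
\[
{\bf p}=\begin{pmatrix}
n&0&0&0\\
0&1&1&0\\
\vdots&\vdots&\vdots&\vdots\\
0&1&1&0\\
0&0&0&n-1
\end{pmatrix},
\qquad
{\bf q}=\begin{pmatrix}
0&n-1&0&0\\
1&0&0&1\\
\vdots&\vdots&\vdots&\vdots\\
1&0&0&1\\
1&0&n-1&0
\end{pmatrix},
\]
each of which has $n-1$ identical \emph{middle rows}. Both matrices have column sums $(n,n-1,n-1,n-1)$. In both, the first row has degree $n(n-1)$, the middle rows have degree $n^2+n-1$, and the last row has degree $n^2(n-1)$. Hence ${\bf p}$ and ${\bf q}$ lie in the same fiber of $\MA_n^{(n+1)}$.

\begin{Lemma}
\label{rows}
Let ${\bf v}=(\alpha,\beta,\gamma,\delta)\in\NN^4$ have degree $d=\alpha(n-1)+\beta n+\gamma(n^2-1)+\delta n^2$.
\begin{enumerate}
\item[(i)] If $d=n(n-1)$, then ${\bf v}=(n,0,0,0)$ or ${\bf v}=(0,n-1,0,0)$.
\item[(ii)] If $d=n^2+n-1$ and $\alpha=0$, then ${\bf v}=(0,1,1,0)$.
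\item[(iii)] If $d=n^2+n-1$ and $\beta=0$, then ${\bf v}=(1,0,0,1)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) As $d<n^2-1$, we have $\gamma=\delta=0$. Then $n$ divides $\alpha$, so $\alpha$ is $n$ or $0$.

(ii) As $n$ does not divide $d$, we have $\gamma\geq1$. Removing one summand $n^2-1$ leaves $n$, which can only be a single summand $n$.

(iii) As $d\equiv1\pmod{n-1}$ and $n\geq3$, we have $\delta\geq1$. Removing one summand $n^2$ leaves $n-1$, which can only be a single summand $n-1$.
\end{proof}

\section{Markov complexity of monomial curves}
\label{main}

\begin{Theorem}
\label{large}
For every $n\geq 3$, the monomial curve $\MA_n=(n-1,n,n^2-1,n^2)$ satisfies $m(\MA_n)\geq n+1$. In particular, the Markov complexity of monomial curves in $\mathbb{A}^4$ is unbounded.
\end{Theorem}

\begin{proof}
Let ${\bf t}$ lie in the fiber of ${\bf p}$ and ${\bf q}$. By Lemma~\ref{rows}(i), its first row is $(n,0,0,0)$ or $(0,n-1,0,0)$. In the first case this row uses up the first column sum, so every middle row is $(0,1,1,0)$ by (ii). In the second case it uses up the second column sum, so every middle row is $(1,0,0,1)$ by (iii). The column sums then determine the last row, and ${\bf t}={\bf p}$ or ${\bf t}={\bf q}$. Since ${\bf p}$ and ${\bf q}$ differ in all $n+1$ rows, Remark~\ref{two} gives $m(\MA_n)\geq n+1$.
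\end{proof}

The two corollaries that Kosta and Thoma draw from their theorem follow from the same example.

\begin{Corollary}
\label{ci}
The curves $\MA_n$ are complete intersections. Hence the Markov complexity of complete intersection monomial curves in $\mathbb{A}^4$ is unbounded.
\end{Corollary}

\begin{proof}
The binomials $x_3-x_1^{n+1}$ and $x_4-x_2^n$ lie in $I_{\MA_n}$, and modulo them every polynomial is congruent to one in $K[x_1,x_2]$. The ideal $I_{\MA_n}\cap K[x_1,x_2]$ is that of the plane curve $(n-1,n)$, and is generated by $x_1^n-x_2^{n-1}$. So these three binomials generate $I_{\MA_n}$.
\end{proof}

\begin{Corollary}
\label{higher}
For every $m\geq4$, the Markov complexity of monomial curves in $\mathbb{A}^m$ is unbounded, even among complete intersections.
\end{Corollary}

\begin{proof}
Let $\MA=(n-1,n,n^2-1,n^2,a_5,\ldots,a_m)$ with any positive integers $a_5,\ldots,a_m$, and append $m-4$ zero columns to ${\bf p}$ and ${\bf q}$. As in the proof of \cite[Theorem 2.4]{KT}, a nonnegative column with sum zero must vanish. So the fiber still has only two elements, and $m(\MA)\geq n+1$. If $a_5,\ldots,a_m$ are multiples of $n$, the argument of Corollary~\ref{ci} shows that $I_{\MA}$ is generated by the three binomials found there together with $x_j-x_2^{a_j/n}$ for $5\leq j\leq m$.
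\end{proof}

\begin{Remark}
Neither the entries of $\MA_n$ nor those of the curves in \cite{KT} generate their semigroup minimally. This can be arranged by rescaling. Let $n\geq4$ be even and prime to $3$, and put
\[
\MB_n=\bigl(6(n-1),\,6n,\,3(n^2-1),\,2n^2\bigr).
\]
These are minimal generators: the third is the only odd one, the fourth is the only one prime to $3$, and the first two are the smallest and do not divide each other.

The map $\varphi(\alpha,\beta,\gamma,\delta)=(\alpha,\beta,2\gamma,3\delta)$ sends vectors of $\MA_n$-degree $d$ to vectors of $\MB_n$-degree $6d$. Reduction modulo $2$ and $3$ shows that every vector of $\MB_n$-degree $6d$ arises in this way. Applying $\varphi$ to the rows of ${\bf p}$ and ${\bf q}$ therefore gives a two-element fiber, so $m(\MB_n)\geq n+1$. Moreover $\ML(\MB_n)=\varphi(\ML(\MA_n))$, so $I_{\MB_n}$ is generated by the image of $I_{\MA_n}$ under $x_3\mapsto x_3^2$, $x_4\mapsto x_4^3$. Thus $\MB_n$ is again a complete intersection.
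\end{Remark}

\end{document}
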